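\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\As}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title[Extremizers for sums of Toeplitz eigenvalues]{Existence and asymptotic shape of extremizers for sums of Toeplitz eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sets of measure $s$ that maximize the sum of the first $K$ eigenvalues of a localization operator. We prove that such sets exist for abstract wavelet transforms without the positivity assumption of Nicola, Riccardi and Tilli, and we determine their shape for large $s$ in the time-frequency setting. On the Fock space over $\C^d$, for every $d$, balls are optimal among all measurable sets up to an error $o(s^{1-1/(2d)})$, uniformly in $K$, and the rescaled maximizers converge to a ball when $K=s+O(s^{1-1/(2d)})$. For a general window we find the two-term asymptotics of the maximum, under a moment condition that is also necessary. The limit shape is then a Wulff set determined by the window.
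\end{abstract}

\maketitle

\section{Introduction}

For a set $\Omega\subset\C^d$ of finite measure, let $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots$ be the eigenvalues of the Toeplitz operator $T_\Omega$ on the Fock space with weight $e^{-\pi|z|^2}$, and let
\[
\Sigma_K(\Omega)=\sum_{k=1}^K\lambda_k(\Omega),\qquad S_K(s)=\sup\{\Sigma_K(\Omega):|\Omega|=s\}.
\]
In \cite{NRT}, Nicola, Riccardi and Tilli proved that this supremum is attained. For $d=1$ they conjectured that discs are optimal, as was known for $K=1$ (in any dimension) \cite{NT} and among radial sets \cite{NRTrad}. Abreu \cite{Abreu} then deduced the conjecture from a majorization theorem of De Palma \cite{DP}. That argument is limited to one complex variable, and so is its conclusion (see Remark \ref{rem:K2}).

Our first result shows that the conclusion survives in every dimension to second order. We write $\Omega^*$ for a ball with $|\Omega^*|=|\Omega|$. Given a convex body $W$, we set
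\[
\As(\Omega;W)=\inf\left\{\frac{|\Omega\triangle(z+rW)|}{|\Omega|}: z\in\C^d,\ r>0,\ |rW|=|\Omega|\right\}.
\]
Finally, $\varphi$ and $\Phi$ are the standard normal density and distribution function, and $\Psi(x)=\varphi(x)-x(1-\Phi(x))$.

\begin{theorem}\label{th:fock}
Let $d\ge1$, and put $p=d\,(d!)^{-1/(2d)}s^{1-1/(2d)}$ and $x=(K-s)/p$. There is $c_d>0$ such that, as $s\to\infty$,
\begin{align}
S_K(s)&=s-p\,\Psi(x)+o(p),\label{eq:fock1}\\
\Sigma_K(\Omega)&\le\Sigma_K(\Omega^*)-c_d\,p\,\varphi(x)\,\As(\Omega;\Omega^*)^2+o(p),\label{eq:fock2}
\end{align}
uniformly over all $K\ge1$ and all measurable $\Omega\subset\C^d$ with $|\Omega|=s$. In particular, if $K=s+O(p)$, the optimal sets converge in measure to a ball after translation and rescaling.
\end{theorem}

The range $K=s+O(p)$ is the plunge region, where the eigenvalues of the ball drop from nearly $1$ to nearly $0$. The theorem is asymptotic: we do not decide whether, for $d\ge2$, balls are exactly optimal for all $s$ when $K=\binom{n+d}{d}$, $n\geq1$, and we obtain no rate for the remainder.

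The existence theorem of \cite{NRT} also covers localization operators of abstract wavelet transforms, provided that $\langle T_\Omega f,f\rangle>0$ for all $f\ne0$ and all $\Omega$ of positive measure. This excludes, for example, the short-time Fourier transform with any compactly supported window. We remove the assumption (see Section \ref{sec:notation} for the definitions).

\begin{theorem}\label{th:exist}
Let $G$ be a locally compact group that is neither compact nor discrete, and consider the localization operators of any isometric wavelet transform on $G$. Then $S_K(s)$ is attained for every $K\ge1$ and $s>0$.
\end{theorem}

Thus optimal sets exist for the short-time Fourier transform with any normalized window $g\in L^2(\R^d)$, the Fock space being the case of the Gaussian window. To describe them, let $\Theta$ be the spectrogram of $g$ with window $g$, and consider the condition
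\begin{equation}\label{eq:M}
\int_{\R^{2d}}|w|\,\Theta(w)\,dw<\infty
\end{equation}
from \cite{AGR}, which holds for all Schwartz windows. Under \eqref{eq:M}, we associate with $g$ in Section \ref{sec:lemmas} compact convex sets $W_t\subset\R^{2d}$, $0\le t\le1$. The function $\gamma(t)=2d\,|W_t|^{1/(2d)}$ is concave, symmetric about $1/2$, and positive on $(0,1)$. Theorem \ref{th:fock} will be deduced from the following result.

\begin{theorem}\label{th:wulff}
Let $g\in L^2(\R^d)$, $\|g\|=1$, and $\alpha=1-1/(2d)$.
\begin{enumerate}
\item[(a)] If \eqref{eq:M} holds then, as $s\to\infty$, uniformly in $K\ge1$,
\[
S_K(s)=\min_{0\le t\le1}\big\{(1-t)K+ts-\gamma(t)s^\alpha\big\}+o(s^\alpha).
\]
\item[(b)] Assume \eqref{eq:M}. Let $|\Omega_n|=s_n\to\infty$, $(K_n-s_n)/s_n^\alpha\to\tau\in\R$ and $\Sigma_{K_n}(\Omega_n)=S_{K_n}(s_n)+o(s_n^\alpha)$. If $t\in(0,1)$ maximizes $\gamma(t)+t\tau$, then $\As(\Omega_n;W_t)\to0$. For $\tau=0$ this applies with $t=1/2$.
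\item[(c)] If \eqref{eq:M} fails, then $(K-S_K(K))/K^\alpha\to\infty$ as $K\to\infty$.
\end{enumerate}
\end{theorem}

Bounds for $|\Omega|-\Sigma_K(\Omega)$ in terms of the perimeter, for $K=\lceil|\Omega|\rceil$, come from the theory of accumulated spectrograms \cite{AGR,APR}. Two-term asymptotics for the dilates of a fixed smooth domain were proved by Oldfield \cite{Oldfield}. For Riesz means of the Dirichlet Laplacian, asymptotics of this kind lead to the convergence of optimal \emph{convex} sets to a ball \cite{FL}. Here the competitors are arbitrary measurable sets, and optimizing the expansion for smooth domains can give the wrong answer. For the Hermite window of degree one, the optimal sets converge to a disc, yet they improve on the disc already in the second term (Proposition \ref{prop:hermite}).

Our approach is to regard the joint Husimi function of an orthonormal system as a phase field, close to $1$ in $\Omega$ and close to $0$ outside, and to compute the cost of an interface. The scheme is that of $\Gamma$-convergence for phase transitions \cite{Modica,AB}, with the blow-up method of \cite{FM}. Our energy has no gradient or interaction term. The surface tension comes entirely from the constraint of being the Husimi function of an operator between $0$ and $I$, and this constraint must be preserved when interfaces are pasted together.

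Section \ref{sec:prelim} introduces the surface tension, and Section \ref{sec:glue} contains the gluing lemma. Theorems \ref{th:wulff}, \ref{th:fock} and \ref{th:exist} are proved in Sections \ref{sec:proof}, \ref{sec:examples} and \ref{sec:abstract}, respectively.

\section{Preliminary results}\label{sec:prelim}

\subsection{Notation and setting}\label{sec:notation}

Let $G$ be as in Theorem \ref{th:exist}. Its left Haar measure, denoted by $|\cdot|$ or $dz$, is infinite and nonatomic. Let $\pi$ be a strongly continuous projective unitary representation of $G$ on a Hilbert space, not necessarily irreducible. Let $g$ be a unit vector, put $g_z=\pi(z)g$, and assume that the wavelet transform $Vf(z)=\langle f,g_z\rangle$ is an isometry into $L^2(G)$. For $0\le m\le1$ we put $T_m=V^*mV$, and $T_\Omega=T_{\chi_\Omega}$. Then $0\le T_m\le I$ and $\Tr T_m=\int m$. Left translations of $\Omega$ do not change the spectrum of $T_\Omega$.

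The Husimi function of an operator $0\le\rho\le I$ is $u_\rho(z)=\langle\rho g_z,g_z\rangle$, and $\UU$ denotes the class of all these functions. We have $0\le u_\rho\le1$ and $\int u_\rho=\Tr\rho$, which may be infinite. Ky Fan's principle reads
\begin{equation}\label{eq:kyfan}
\Sigma_K(\Omega)=\max\Big\{\int_\Omega u_\rho: 0\le\rho\le I,\ \Tr\rho\le K\Big\}.
\end{equation}
The maximum is attained at the projection onto the first $K$ eigenfunctions, for which $u_\rho$ is their joint Husimi function. It follows that $S_K(s)$ is nondecreasing and $1$-Lipschitz in each of $K$ and $s$, and that $S_K(s)\le\min\{K,s\}$.

Until Section \ref{sec:abstract} we take $G=\R^N$ with $N=2d$, and $g_z(y)=e^{2\pi i\xi\cdot y}g(y-x)$ for $z=(x,\xi)$; see \cite{Gro}. Then $\Theta(w)=|\langle g,g_w\rangle|^2$ is an even probability density. The class $\UU$ is invariant under translations and under $u\mapsto1-u$. It contains $\chi_F*\Theta=u_{T_F}$ for every measurable $F$. It is also uniformly equicontinuous, because $|u(z+w)-u(z)|\le2\|g_w-g\|$.

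For $0\le t\le1$ and any function $0\le u\le1$ we define
\[
E_t(u,\Omega;D)=(1-t)\int_{D\setminus\Omega}u+t\int_{D\cap\Omega}(1-u),
\]
omitting $D$ when $D=\R^N$. If $|\Omega|=s$ and $u$ is the joint Husimi function of the first $K$ eigenfunctions of $T_\Omega$, then
\begin{equation}\label{eq:energy}
E_t(u,\Omega)=(1-t)K+ts-\Sigma_K(\Omega).
\end{equation}
Put $h(u)=\min\{u,1-u\}$ and $h_t(u)=\min\{(1-t)u,t(1-u)\}$. Then $h(t)h(u)\le h_t(u)\le\min\{h(t),h(u)\}$, and
\begin{equation}\label{eq:ht}
E_t(u,\Omega;D)\ge\int_Dh_t(u),\quad\text{with equality for }\Omega=\{u>t\}.
\end{equation}
We refer to \cite{Maggi} for sets of finite perimeter. We write $P(F;D)$ for the perimeter of $F$ in $D$, $\partial^*F$ for the reduced boundary and $\nu_F$ for the outer normal. The ball of radius $r$ centered at the origin is $B_r$.

\subsection{Preliminary lemmas}\label{sec:lemmas}

The first lemma holds for every window.

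\begin{lemma}\label{lem:grid}
There is $C=C(g)$ with the following property. For every $u\in\UU$ there is a set $F$ such that $|u-\chi_F|\le3h(u)$ and $P(F;D)\le C\int_{D+B_1}h(u)$ for all open sets $D$.
\end{lemma}

\begin{proof}
Fix a grid of cubes so fine that the union of two adjacent cubes has diameter less than $1$, and every $u\in\UU$ oscillates by at most $1/4$ on it. Let $F$ be the union of the cubes at whose center $u>1/2$. Then $u\ge1/4$ on $F$ and $u\le3/4$ outside $F$, which gives the first claim. Every face of $\partial F$ belongs to two cubes on which $h(u)\ge1/4$, which gives the second.
\end{proof}

From now on we assume \eqref{eq:M}. For a unit vector $\nu$, let $H_\nu=\{z:z\cdot\nu<0\}$. A \emph{$\nu$-cube} is an open unit cube centered at $0$ with two faces orthogonal to $\nu$. A \emph{transition in direction $\nu$} with \emph{cost} $(a,b)\in[0,\infty)^2$ consists of a $\nu$-cube $Q$, numbers $L_n\to\infty$, functions $u_n\in\UU$ and sets $\Omega_n$ such that $u_n(L_n\,\cdot)\to\chi_{H_\nu}$ in $L^1(Q)$ and
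\[
L_n^{1-N}E_0(u_n,\Omega_n;L_nQ)\to a,\qquad L_n^{1-N}E_1(u_n,\Omega_n;L_nQ)\to b.
\]
Let $\CC_\nu$ be the set of all such costs. The \emph{surface tension} and its \emph{Wulff set} are
\[
\sigma_t(\nu)=\inf_{(a,b)\in\CC_\nu}\{(1-t)a+tb\},\qquad W_t=\bigcap_{|\nu|=1}\{z:z\cdot\nu\le\sigma_t(\nu)\},
\]
and $\gamma(t)=N|W_t|^{1/N}$. For $0<t<1$, the choice $u_n=\chi_{H_\nu}*\Theta$, $\Omega_n=\{u_n>t\}$ gives
\begin{equation}\label{eq:upper}
\sigma_t(\nu)\le\int_\R\min\Big\{h(t),\int_{|w|\ge|y|}\Theta(w)\,dw\Big\}\,dy,
\end{equation}
which is finite by \eqref{eq:M}. Hence $W_t$ is compact. Its support function $\sigma_t^*$ is convex and positively homogeneous, and $\sigma_t^*\le\sigma_t$ on unit vectors.

\begin{lemma}\label{lem:liminf}
Let $0<t<1$, let $D$ be a bounded open set, $u_n\in\UU$ and $L_n\to\infty$. Put $v_n=u_n(L_n\,\cdot)$ and $\mu_n=L_nh_t(v_n)\,dz$, and assume $\limsup\mu_n(D)\le M<\infty$. Then, along a subsequence, $v_n\to\chi_F$ in $L^1(D)$ and $\mu_n\to\mu$ weakly$^*$ in $D$, where $P(F;D)\le CM/h(t)$ and
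\[
\mu\ge\sigma_t^*(\nu_F)\,\mathcal H^{N-1}|_{\partial^*F\cap D}.
\]
\end{lemma}

\begin{proof}
Rescaling the sets of Lemma \ref{lem:grid}, we obtain sets $F_n$ with $\|v_n-\chi_{F_n}\|_{L^1(D)}=O(1/L_n)$ and $\limsup P(F_n;D')\le CM/h(t)$ for every $D'\Subset D$. The convergence and the perimeter bound follow by compactness.

Let $f$ be the density of the absolutely continuous part of $\mu$ with respect to $\mathcal H^{N-1}|_{\partial^*F}$. By the structure theorem and the differentiation theorem, almost every $z\in\partial^*F\cap D$ has the following property. If $\nu=\nu_F(z)$ and $Q$ is a $\nu$-cube, then as $r\to0$ we have $(F-z)/r\to H_\nu$ locally in measure and $r^{1-N}\mu(z+r\overline Q)\to f(z)$.

Fix such a point. Since $\limsup_n\mu_n(z+r\overline Q)\le\mu(z+r\overline Q)$, a diagonal argument gives $r_j\to0$ and $n_j\to\infty$ such that $L_j'=r_jL_{n_j}\to\infty$ and the functions $u_j'=u_{n_j}(L_{n_j}z+\cdot)\in\UU$ satisfy
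\[
u_j'(L_j'\,\cdot)\to\chi_{H_\nu}\ \text{in }L^1(Q),\qquad\limsup_j\,(L_j')^{1-N}\int_{L_j'Q}h_t(u_j')\le f(z).
\]
Together with the sets $\{u_j'>t\}$, a subsequence is a transition. By \eqref{eq:ht} we get $f(z)\ge\sigma_t(\nu)\ge\sigma_t^*(\nu)$.
\end{proof}

\begin{lemma}\label{lem:gamma}
The functions $t\mapsto\sigma_t(\nu)$ and $\gamma$ are concave and continuous on $[0,1]$, positive on $(0,1)$, and zero at the endpoints. Moreover $\gamma(1-t)=\gamma(t)$, and $0$ is an interior point of $W_t$ for $0<t<1$.
\end{lemma}

\begin{proof}
The function $\sigma_t(\nu)$ is an infimum of affine functions of $t$, hence concave. Therefore $W_{(1-\theta)t+\theta t'}\supset(1-\theta)W_t+\theta W_{t'}$, and $\gamma$ is concave by the Brunn--Minkowski inequality. By \eqref{eq:upper} and dominated convergence, $\sigma_t(\nu)\to0$ uniformly in $\nu$ as $t\to0$ or $t\to1$. Since the functions are concave and nonnegative, this gives the claims at the endpoints. Lemma \ref{lem:liminf} with $D=Q$ gives $\sigma_t(\nu)\ge h(t)/C$. Finally, replacing $(u_n,\Omega_n)$ by $(1-u_n,\Omega_n^c)$ shows that $W_{1-t}=-W_t$.
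\end{proof}

\section{A gluing lemma}\label{sec:glue}

A combination of Husimi functions with variable coefficients need not belong to $\UU$. The next lemma, in the spirit of IMS localization \cite{CFKS}, corrects this with an error that is quadratic in the variation of the coefficients.

\begin{lemma}\label{lem:glue}
Let $u_0,\dots,u_m\in\UU$, let $q_0,\dots,q_m$ be real measurable functions with $\sum q_i^2=1$, and put
\[
v=\sum_iq_i^2u_i,\qquad\Delta=\int\Theta(w)\sum_i\|q_i(\cdot+w)-q_i\|_{L^2}^2\,dw.
\]
Then there is $u\in\UU$ such that $E_t(u,\Omega)^{1/2}\le E_t(v,\Omega)^{1/2}+\Delta^{1/2}$ for $t=0,1$ and every measurable $\Omega$.
\end{lemma}

\begin{proof}
Write $u_i=u_{\rho_i}$. The map $Jf=(q_iVf)_i$ is an isometry into $\bigoplus_iL^2(\R^N)$. On this space, $X=\bigoplus_iV\rho_iV^*$ satisfies $0\le X\le I$. Let $u$ be the Husimi function of $J^*XJ$, so that $u(z)=\langle XJg_z,Jg_z\rangle$.

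The unit vector $e_z=(q_i(z)Vg_z)_i$ satisfies $\langle Xe_z,e_z\rangle=v(z)$, and
\[
\delta(z):=\|Jg_z-e_z\|^2=\int\Theta(w)\sum_i|q_i(z+w)-q_i(z)|^2\,dw.
\]
Applying the contractions $X^{1/2}$ and $(I-X)^{1/2}$ to $Jg_z$ and $e_z$, we obtain
\[
\sqrt u\le\sqrt v+\sqrt\delta,\qquad\sqrt{1-u}\le\sqrt{1-v}+\sqrt\delta.
\]
Since $\int\delta=\Delta$, it suffices to take norms in $L^2(\Omega^c)$ and $L^2(\Omega)$, respectively.
\end{proof}

\section{Proof of the asymptotic theorem}\label{sec:proof}

We prove Theorem \ref{th:wulff}. Steps I and II bound $\Sigma_K(\Omega)$ from above, Steps III and IV construct competitors, and Steps V and VI conclude. We put
\[
\Lambda(\tau)=\max_{0\le t\le1}\{\gamma(t)-(1-t)\tau\},
\]
so that the minimum in (a) equals $s-\Lambda(\tau)s^\alpha$ when $K=s+\tau s^\alpha$.

\medskip
\textbf{Step I: A pointwise gradient bound.}
Fix an even function $0\le\zeta\in C_c^\infty(B_1)$ with integral $1$, and let $\zeta_L=L^{-N}\zeta(\cdot/L)$. We claim that for all $t\in(0,1)$ and $\eps>0$ there is $L$ such that
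\begin{equation}\label{eq:local}
\sigma_t^*\big(-\nabla(u*\zeta_L)(z)\big)\le\big(h_t(u)*\zeta_L\big)(z)+\eps L^{-N}\int_{z+B_{2L}}h_t(u)
\end{equation}
for all $u\in\UU$ and $z\in\R^N$.

Otherwise, \eqref{eq:local} fails at $z=0$ for some $u_n\in\UU$ and $L_n\to\infty$. In the notation of Lemma \ref{lem:liminf}, this means that
\begin{equation}\label{eq:contra}
\sigma_t^*\Big(\int v_n\nabla\zeta\Big)>\int\zeta\,d\mu_n+\eps M_n,\qquad M_n=\mu_n(B_2).
\end{equation}
The left-hand side is bounded, so we may assume $M_n\to M<\infty$.

Suppose $M=0$. Lemma \ref{lem:grid} gives sets $F_n$ with $P(F_n;B_1)\le CM_n$ and $\|v_n-\chi_{F_n}\|_{L^1(B_1)}\le CM_n/L_n$. By the relative isoperimetric inequality, the distance in $L^1(B_1)$ from $v_n$ to a constant is at most $C(M_n^{N/(N-1)}+M_n/L_n)$. Since $\int\nabla\zeta=0$, the left-hand side of \eqref{eq:contra} is at most $\eps M_n$ for large $n$, a contradiction.

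Suppose $M>0$. By Lemma \ref{lem:liminf} and the Gauss--Green formula, along a subsequence the left-hand side of \eqref{eq:contra} tends to
\[
\sigma_t^*\Big(\int_{\partial^*F}\zeta\,\nu_F\,d\mathcal H^{N-1}\Big)\le\int_{\partial^*F}\zeta\,\sigma_t^*(\nu_F)\,d\mathcal H^{N-1}\le\int\zeta\,d\mu.
\]
The right-hand side tends to $\int\zeta\,d\mu+\eps M$, again a contradiction.

\medskip
\textbf{Step II: The upper bound.}
Let $P_t(F)=\int_{\partial^*F}\sigma_t^*(\nu_F)\,d\mathcal H^{N-1}$. The quantitative Wulff inequality \cite[Theorem 1.1]{FMP} states that, for sets of finite perimeter and finite positive measure,
\begin{equation}\label{eq:FMP}
P_t(F)\ge\gamma(t)|F|^\alpha\big(1+c_d\,\As(F;W_t)^2\big),
\end{equation}
where $c_d>0$ depends only on the dimension. We claim that, for fixed $t\in(0,1)$ and $|\Omega|=s\to\infty$, uniformly in $K$ and $\Omega$,
\begin{equation}\label{eq:main}
\Sigma_K(\Omega)\le(1-t)K+ts-\gamma(t)s^\alpha\big(1+c_d\,\As(\Omega;W_t)^2\big)+o(s^\alpha).
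\end{equation}
Let $u$ and $E=E_t(u,\Omega)$ be as in \eqref{eq:energy}. Since $\As\le2$, we may assume $E\le(1+4c_d)\gamma(t)s^\alpha$. Fix $\eps<1/4$, take $L$ from Step I, and put $v=u*\zeta_L$. Integrating \eqref{eq:local} and using the coarea formula and \eqref{eq:ht}, we find
\[
\int_0^1P_t(\{v>\theta\})\,d\theta=\int\sigma_t^*(-\nabla v)\le(1+\eps|B_2|)E.
\]
With $F$ as in Lemma \ref{lem:grid}, we also have
\[
\|v-\chi_\Omega\|_{L^1}\le2\|u-\chi_F\|_{L^1}+L\,P(F)+\|u-\chi_\Omega\|_{L^1}\le C_{t,\eps}E.
\]
Hence for some $\theta\in(\eps,1-\eps)$ the set $\Omega'=\{v>\theta\}$ satisfies
\[
P_t(\Omega')\le\frac{1+\eps|B_2|}{1-2\eps}\,E,\qquad|\Omega'\triangle\Omega|\le\eps^{-1}C_{t,\eps}E=o(s).
\]
The second estimate gives $|\Omega'|/s\to1$ and $\As(\Omega';W_t)-\As(\Omega;W_t)\to0$. We apply \eqref{eq:FMP} to $\Omega'$, and \eqref{eq:main} follows because $\eps$ is arbitrary.

\medskip
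\textbf{Step III: Choice of a polytope and of the transitions.}
Fix $\tau\in\R$ and $\eps>0$. Given $\delta>0$ and finitely many distinct unit vectors $\nu_i$, including the coordinate vectors and their opposites, put
\[
\beta_i(t)=\sigma_t(\nu_i)+\delta,\qquad\Pi_t=\bigcap_i\{z:z\cdot\nu_i\le\beta_i(t)\}.
\]
As $\delta$ decreases and vectors are added, $\Pi_t$ decreases to $W_t$. By Lemma \ref{lem:gamma} and Dini's theorem, we can arrange that $N|\Pi_t|^{1/N}\le\gamma(t)+\eps$ for all $t\in[0,1]$.

Let $t_0\in[0,1]$ maximize $N|\Pi_t|^{1/N}-(1-t)\tau$. Let $\Pi$ be the dilate of $\Pi_{t_0}$ with volume $1$, and let $m_i\ge0$ be the area of its face with normal $\nu_i$. Then $\sum m_i\beta_i(t_0)=N|\Pi_{t_0}|^{1/N}$. The function
\[
\beta\mapsto N\Big|\bigcap_i\{z:z\cdot\nu_i\le\beta_i\}\Big|^{1/N}
\]
is nondecreasing in each variable, and its gradient at $\beta(t_0)$ is $(m_i)$ by Aleksandrov's variational lemma \cite[Section 7.5]{Schneider}. By concavity,
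\[
\beta_i(t_0+\theta(t-t_0))\ge\beta_i(t_0)+\theta(\beta_i(t)-\beta_i(t_0)),\qquad0\le\theta\le1.
\]
Letting $\theta\to0$, the maximality of $t_0$ gives $\sum m_i(\beta_i(t)-\beta_i(t_0))+(t-t_0)\tau\le0$. Therefore
\begin{equation}\label{eq:saddle}
\sum_im_i\sigma_t(\nu_i)\le\Lambda(\tau)+(1-t)\tau+\eps\qquad\text{for all }t\in[0,1].
\end{equation}

It follows that the convex set $\sum_im_i\operatorname{conv}\CC_{\nu_i}\subset\R^2$ meets the quadrant
\[
\{(a,b):a<\Lambda(\tau)+\tau+2\eps,\ b<\Lambda(\tau)+2\eps\}.
\]
Indeed, a separating line would have a normal of the form $(1-t,t)$ with $t\in[0,1]$, contradicting \eqref{eq:saddle}. We realize the convex combinations by subdividing the faces of $\Pi$. This splits $\partial\Pi$ into finitely many convex polyhedral pieces $\Gamma_j$, of area $|\Gamma_j|$. Each piece comes with a transition in the direction of its outer normal, and the costs $(a_j,b_j)$ satisfy
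\begin{equation}\label{eq:costs}
\sum_j|\Gamma_j|a_j<\Lambda(\tau)+\tau+2\eps,\qquad\sum_j|\Gamma_j|b_j<\Lambda(\tau)+2\eps.
\end{equation}

\medskip
\textbf{Step IV: Construction of the competitor.}
Fix $\ell\ge2$ and put
\[
\omega(\ell)=\frac1\ell+\int\Theta(w)\min\Big\{|w|,\frac{|w|^2}{\ell}\Big\}\,dw.
\]
By \eqref{eq:M}, $\omega(\ell)\to0$ as $\ell\to\infty$. In this step $C$ depends only on $\Pi$, while the constants in $O(\cdot)$ may depend on everything except the dilation parameter $R$.

We first select a good layer in each transition, by De Giorgi's averaging argument. The set $L_nQ\setminus(1-\ell^{-2})L_nQ$ contains $\lfloor L_n/(2\ell^3)\rfloor$ disjoint frames of the form $(r+2\ell)Q\setminus rQ$. Since $\int_{L_nQ}|u_n-\chi_{H_\nu}|=o(L_n^N)$, the integral over one of them is $o(L_n^{N-1})$. Taking $n$ large, we obtain for each $j$ a cube $Q_j$, the corresponding half-space $H_j$, a pair $(u_j,\Omega_j)$, and numbers $L_j$ and $r_j>2\ell$ with $(1-\ell^{-2})L_j\le r_j\le L_j-2\ell$, such that
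\begin{equation}\label{eq:cell}
\begin{gathered}
E_0(u_j,\Omega_j;r_jQ_j)\le(a_j+\ell^{-1})L_j^{N-1},\qquad E_1(u_j,\Omega_j;r_jQ_j)\le(b_j+\ell^{-1})L_j^{N-1},\\
\int_{(r_j+2\ell)Q_j\setminus r_jQ_j}|u_j-\chi_{H_j}|\le\ell^{-1}L_j^{N-1}.
\end{gathered}
\end{equation}
We call $r_jQ_j$ the core of $L_jQ_j$.

For large $R$, cover the hyperplane containing $R\Gamma_j$ by a grid of translates of $L_jQ_j$ centered on it. Keep the cubes whose center lies in $R\Gamma_j$ at distance at least $M$ from its relative boundary. If $M$ is large enough, independently of $R$, all the retained cubes are disjoint, and in each of them $R\Pi$ coincides with the translate of $H_j$. There are $|\Gamma_j|(R/L_j)^{N-1}+O(R^{N-2})$ cubes of type $j$.

Number the retained cubes by $i\ge1$, and let $(\tilde u_i,\tilde\Omega_i)$ be the corresponding translates of the pairs $(u_j,\Omega_j)$. Let $\Omega_R$ coincide with $\tilde\Omega_i$ in the $i$-th core and with $R\Pi$ outside the cores. For a constant $\kappa$ independent of $R$ we have
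\begin{equation}\label{eq:volume}
|\Omega_R|=R^N+\kappa R^{N-1}+O(R^{N-2}).
\end{equation}
Choose $(2/\ell)$-Lipschitz functions $0\le\theta_i\le\pi/2$, equal to $\pi/2$ on the $i$-th core and to $0$ outside this core and its frame. Put
\[
q_i=\sin\theta_i,\qquad q_0=\cos\Big(\sum_{i\ge1}\theta_i\Big),\qquad\tilde u_0=\chi_{R\Pi}*\Theta,\qquad v=\sum_{i\ge0}q_i^2\tilde u_i.
\]
Then $\sum q_i^2=1$, and $v=\tilde u_i$ on the $i$-th core. Outside the cores we use
\[
|\tilde u_0(z)-\chi_{R\Pi}(z)|\le\int\Theta(w)\,|\chi_{R\Pi}(z-w)-\chi_{R\Pi}(z)|\,dw.
\]
The part $|w|>\ell$ has integral in $z$ at most $P(R\Pi)\omega(\ell)$. The part $|w|\le\ell$ is at most $1$ and vanishes unless $z$ is within distance $\ell$ of $\partial(R\Pi)$. The set of such $z$ outside the cores has measure at most $C\ell\cdot\ell^{-2}R^{N-1}+O(R^{N-2})$. Together with \eqref{eq:cell}, this gives
\[
E_0(v,\Omega_R)\le\Big(\sum_j|\Gamma_j|a_j+C\omega(\ell)\Big)R^{N-1}+O(R^{N-2}),
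\]
and the same bound for $E_1$ with $b_j$ in place of $a_j$.

The frames have total measure at most $C\ell R^{N-1}$, and
\[
\|q_i(\cdot+w)-q_i\|_{L^2}^2\le\min\big\{|w|\,\|\nabla q_i\|_{L^1},\ |w|^2\|\nabla q_i\|_{L^2}^2\big\}.
\]
Hence $\Delta\le C\omega(\ell)R^{N-1}$ in Lemma \ref{lem:glue}. By that lemma and \eqref{eq:costs}, if $\ell$ is fixed large enough, then for all large $R$ there is $u_\rho\in\UU$ with
\[
E_0(u_\rho,\Omega_R)\le(\Lambda(\tau)+\tau+3\eps)R^{N-1},\qquad E_1(u_\rho,\Omega_R)\le(\Lambda(\tau)+3\eps)R^{N-1}.
\]
In particular $\Tr\rho<\infty$. We test \eqref{eq:kyfan} with $\rho$, or with $K\rho/\Tr\rho$ if $\Tr\rho>K$, and find
\[
\Sigma_K(\Omega_R)\ge\int_{\Omega_R}u_\rho-(\Tr\rho-K)_+=\min\big\{|\Omega_R|-E_1(u_\rho,\Omega_R),\ K-E_0(u_\rho,\Omega_R)\big\}.
\]
Take $R=s^{1/N}-\kappa/N$, so that $|\Omega_R|=s+o(s^\alpha)$ by \eqref{eq:volume}. Since $S_K$ is $1$-Lipschitz and $\eps$ is arbitrary, we conclude that
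\begin{equation}\label{eq:lower}
S_K(s)\ge s-\Lambda(\tau)s^\alpha+o(s^\alpha)\qquad\text{if }s\to\infty,\ (K-s)/s^\alpha\to\tau.
\end{equation}

\medskip
\textbf{Step V: Proof of (a) and (b).}
It suffices to prove (a) along sequences for which $(K-s)/s^\alpha$ has a limit in $[-\infty,\infty]$. If the limit $\tau$ is finite, we combine \eqref{eq:lower} with \eqref{eq:main}, applied at a maximizer $t$ in the definition of $\Lambda(\tau)$. If this maximizer is $0$ or $1$, we use $S_K(s)\le\min\{K,s\}$ instead. The same comparison, keeping the asymmetry term in \eqref{eq:main}, proves (b).

By Lemma \ref{lem:gamma}, $\Lambda(\tau)=\Lambda(-\tau)-\tau\to0$ as $\tau\to+\infty$. The quantity $s-S_K(s)\ge0$ is nonincreasing in $K$, so by \eqref{eq:lower} it is $o(s^\alpha)$ when the limit is $+\infty$. Likewise $K-S_K(s)\ge0$ is nondecreasing in $K$, so it is $o(s^\alpha)$ when the limit is $-\infty$. This is (a) in the two remaining cases.

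\medskip
\textbf{Step VI: Necessity of the moment condition.}
We now drop \eqref{eq:M} and prove (c). Suppose that, along a sequence $K=R^N\to\infty$, there are sets $\Omega$ with $|\Omega|=K$ and $K-\Sigma_K(\Omega)\le CR^{N-1}$. Computing $\Tr(T_\Omega-T_\Omega^2)$ in two ways gives
\begin{equation}\label{eq:variance}
\frac12\int\Theta(w)\,|\Omega\triangle(\Omega+w)|\,dw=\sum_k\lambda_k(1-\lambda_k)\le2(K-\Sigma_K(\Omega))\le2CR^{N-1}.
\end{equation}
By \eqref{eq:energy}, \eqref{eq:ht} and Lemma \ref{lem:grid}, the sets $\Omega/R$, of measure $1$, differ by $O(1/R)$ in measure from sets of uniformly bounded perimeter. The relative isoperimetric inequality, summed over a grid of unit cubes, shows that some cube contains a portion of their measure bounded away from zero. Thus, after translations, a subsequence of $\Omega/R$ converges locally in measure to a set $F$ of finite perimeter with $0<|F|\le1$.

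For fixed $w$, the number $R^{1-N}|\Omega\triangle(\Omega+w)|$ is the $L^1$ norm of a difference quotient of $\chi_{\Omega/R}$, which converges in distributions to $w\cdot\nabla\chi_F$. Its lower limit is therefore at least $\int_{\partial^*F}|w\cdot\nu_F|\,d\mathcal H^{N-1}$. This is a norm in $w$, since $F$ is not invariant under translations along any line. Fatou's lemma and \eqref{eq:variance} now yield \eqref{eq:M}. \qed

\section{Gaussian and Hermite windows}\label{sec:examples}

\subsection{The Fock space}

Let $g(y)=2^{d/4}e^{-\pi|y|^2}$, and identify $(x,\xi)$ with $x-i\xi\in\C^d$. The Bargmann transform \cite[Section 3.4]{Gro} turns $T_\Omega$ into the Toeplitz operator on the Fock space. In particular $\UU$ is invariant under the unitary group of $\C^d$, which is transitive on the sphere. Hence $\sigma_t(\nu)$ is a constant $\sigma_t^{(d)}$, and $W_t$ is the ball of that radius. We compute the constant from the following theorem of Abreu \cite[Theorem 1]{Abreu}, which rests on \cite[Theorem 5]{DP}: if $d=1$, then
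\begin{equation}\label{eq:abreu}
\Sigma_K(\Omega)\le\Sigma_K(\Omega^*)\qquad\text{for all }K\ge1\text{ and }|\Omega|<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:fock}]
We begin with the ball $\Omega^*=\{\pi|z|^2<r\}$, where $r^d/d!=s$. Let $X$ be a Poisson random variable with mean $r$. A monomial of degree $j$ is an eigenfunction of $T_{\Omega^*}$ with eigenvalue
\[
\int_0^r\frac{y^{j+d-1}e^{-y}}{(j+d-1)!}\,dy=\mathbb P(X\ge j+d).
\]
There are $Y=\binom Xd$ monomials of degree at most $X-d$. Hence $\lambda_k(\Omega^*)=\mathbb P(Y\ge k)$ and, since $\mathbb EY=s$,
\[
\Sigma_K(\Omega^*)=\mathbb E\min\{K,Y\}=s-\mathbb E(Y-K)_+.
\]
The variable $(X-r)/\sqrt r$ converges in law to a standard normal variable $Z$, and each of its moments stays bounded. As $p=r^{d-1/2}/(d-1)!$, expanding the polynomial $\binom Xd$ about $r$ shows that the same holds for $(Y-s)/p$. Since $\mathbb E(Z-x)_+=\Psi(x)$, we obtain, uniformly in $K$,
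\begin{equation}\label{eq:ball}
\Sigma_K(\Omega^*)=s-p\,\Psi(x)+o(p).
\end{equation}
Let $\mathcal I=\varphi\circ\Phi^{-1}$, a concave continuous function on $[0,1]$. Then
\begin{equation}\label{eq:legendre}
\Psi(x)=\max_{0\le t\le1}\{\mathcal I(t)-(1-t)x\},
\end{equation}
with the maximum at $t=\Phi(x)$.

For $d=1$, Theorem \ref{th:wulff}(a), \eqref{eq:abreu} and \eqref{eq:ball} give $\Lambda=\Psi$. By Legendre duality $\gamma=\mathcal I$, that is, $\sigma_t^{(1)}=\mathcal I(t)/(2\sqrt\pi)$.

Let now $d\ge2$ and $0<t<1$. Consider a transition with cost $(a,b)$ in the direction of the $x_1$-axis, and write $z=(z_1,z')$. The nonempty slices of $Q$ at fixed $z'$ are rectangles $Q_{z'}=(-\frac12,\frac12)\times J_{z'}$, with $\int|J_{z'}|\,dz'=1$. Since $g_z=g_{z_1}\otimes g_{z'}$, the function $u_n(\cdot,L_nz')$ belongs to the class $\UU$ for $d=1$: it is the Husimi function of a compression of the original operator. Along a subsequence, $u_n(L_n\,\cdot,L_nz')\to\chi_{\{x_1<0\}}$ in $L^1(Q_{z'})$ for almost every $z'$. For these $z'$, Lemma \ref{lem:liminf} with $d=1$ gives
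\[
\liminf_n\ L_n\int_{Q_{z'}}h_t\big(u_n(L_nz_1,L_nz')\big)\,dz_1\ge\sigma_t^{(1)}|J_{z'}|.
\]
By Fatou's lemma and \eqref{eq:ht}, $(1-t)a+tb\ge\sigma_t^{(1)}$. Thus $\sigma_t^{(d)}\ge\sigma_t^{(1)}$. As $|B_1|=\pi^d/d!$, this means that $\gamma(t)s^\alpha\ge p\,\mathcal I(t)$.

Theorem \ref{th:wulff}(a) and \eqref{eq:legendre} now give $S_K(s)\le s-p\Psi(x)+o(p)$, and \eqref{eq:ball} gives the reverse inequality. This proves \eqref{eq:fock1}.

It suffices to check \eqref{eq:fock2} along sequences with $x\to x_0\in[-\infty,\infty]$. If $x_0$ is infinite, then $\varphi(x)\to0$, and \eqref{eq:fock2} follows from \eqref{eq:fock1} and \eqref{eq:ball}. If $x_0$ is finite, it follows from \eqref{eq:ball} and from \eqref{eq:main} with $t=\Phi(x_0)$, because $\gamma(t)s^\alpha\ge p\,\varphi(x_0)$.
\end{proof}

\begin{remark}\label{rem:K2}
For $d\ge2$ the remainder in \eqref{eq:fock2} cannot be omitted. The first two eigenfunctions of a centered ball may be taken to be $1$ and $\sqrt\pi z_1$. Their joint Husimi function $(1+\pi|z_1|^2)e^{-\pi|z|^2}$ is not constant on spheres. By the bathtub principle, the ball does not maximize $\Sigma_2$.
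\end{remark}

\subsection{Hermite windows}

Let $d=1$ and let $g$ be a Hermite function. Since $g$ is an eigenfunction of the fractional Fourier transforms, $\UU$ is rotation invariant and each $W_t$ is a disc. By Theorem \ref{th:wulff}(b), the rescaled optimal sets for $S_K(K)$ converge to a disc. Nevertheless, oscillations of the boundary at unit scale can change the second term.

\begin{proposition}\label{prop:hermite}
Let $g(y)=2^{5/4}\sqrt\pi\,ye^{-\pi y^2}$, and let $D_K$ be a disc of area $K$. There is $c>0$ such that $S_K(K)\ge\Sigma_K(D_K)+c\sqrt K$ for all large $K$.
\end{proposition}

\begin{proof}
For a centered disc, $T_{D_K}$ is diagonal in the Hermite basis. By the Laguerre formula \cite[Section 1.9]{Folland}, its entries are
\[
e_j=\int_0^K\frac{(y-j)^2y^{j-1}e^{-y}}{j!}\,dy,\qquad j\ge0.
\]
If $(K-j)/\sqrt K\to x$, then $e_j\to\int_{-\infty}^xy^2\varphi(y)\,dy$ by the central limit theorem for gamma distributions. Since $2(K-\Sigma_K(D_K))\ge\sum_jh(e_j)$, Fatou's lemma gives
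\[
\liminf_{K\to\infty}\frac{K-\Sigma_K(D_K)}{\sqrt K}\ge\frac12\int|y|^3\varphi(y)\,dy=\sqrt{2/\pi}.
\]
By Theorem \ref{th:wulff}(a), $(K-S_K(K))/\sqrt K\to2\sqrt\pi\,\sigma_{1/2}$. It remains to show that $\sigma_{1/2}<1/(\sqrt2\,\pi)$.

For small $\eta>0$, define $0\le\rho\le I$ by
\[
\langle\rho f,f\rangle=\int_{-\infty}^{-1}|f(y)|^2\,dy+\int_{-1}^0\big|\cos(\eta^2)f(y)+\sin(\eta^2)f(y+1)\big|^2\,dy.
\]
Its Husimi function is
\[
u(x,\xi)=\int_x^\infty g^2+\sin(2\eta^2)\,f_1(x)\cos2\pi\xi+\sin^2(\eta^2)\,f_2(x),
\]
where $f_1,f_2$ are Schwartz functions independent of $\eta$, and $f_1(0)=\int_{-1}^0g(y)g(y+1)\,dy<0$. Let $D=\R\times(0,1)$, $H=\{x<0\}$ and $\Omega=\{x<-\eta\cos2\pi\xi\}$. The oscillating term has mean zero in $\xi$, so
\[
E_{1/2}(u,H;D)=\frac12\int|y|\,g(y)^2\,dy+O(\eta^4)=\frac1{\sqrt2\,\pi}+O(\eta^4).
\]
Since $g(0)=0$, we have $\frac12-u=-2\eta^2f_1(0)\cos2\pi\xi+O(\eta^3)$ for $|x|\le\eta$. Therefore
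\[
E_{1/2}(u,\Omega;D)-E_{1/2}(u,H;D)=\int_0^1\!\!\int_0^{-\eta\cos2\pi\xi}\Big(\frac12-u\Big)\,dx\,d\xi=f_1(0)\eta^3+O(\eta^4).
\]
The pair $(u,\Omega)$ is $1$-periodic in $\xi$, and as a constant sequence it defines a transition. Hence $\sigma_{1/2}\le E_{1/2}(u,\Omega;D)<1/(\sqrt2\,\pi)$ for small $\eta$.
\end{proof}

\section{Existence for abstract wavelet transforms}\label{sec:abstract}

We return to a general group $G$; this section uses only Section \ref{sec:notation}. Recall that each $|Vf|$ vanishes at infinity, being uniformly continuous and square integrable.

As in \cite{NRT}, we argue by induction on $K$ and use the inequality
\begin{equation}\label{eq:super}
\Sigma_{K_1+K_2}(A\cup B)\ge\Sigma_{K_1}(A)+\Sigma_{K_2}(B)\qquad\text{if }A\cap B=\emptyset.
\end{equation}
It follows by testing $T_A+T_B$ on a space containing the first $K_1$ eigenfunctions of $T_A$ and the first $K_2$ of $T_B$. In \cite{NRT}, positivity makes this inequality strict, which prevents maximizing sequences from splitting. We allow splitting, as in the concentration-compactness method \cite{Lions}, and then reassemble the pieces. Without positivity the pieces are not known to be bounded, so we need the following lemma.

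\begin{lemma}\label{lem:union}
Let $\Omega_1,\Omega_2$ have finite positive measures $s_1,s_2$, and let $K_1,K_2\ge1$. There is a set $\Omega$ with $|\Omega|\le s_1+s_2$ and $\Sigma_{K_1+K_2}(\Omega)\ge\Sigma_{K_1}(\Omega_1)+\Sigma_{K_2}(\Omega_2)$.
\end{lemma}

\begin{proof}
Let $\mathcal E_i$ be the span of the first $K_i$ eigenfunctions of $T_{\Omega_i}$, and let $u_i$ be their joint Husimi function.

Suppose first that $|\{u_i>0\}|\le s_i$ for $i=1,2$. For all $f,f'$ we have
\[
|\langle f,\pi(y)f'\rangle|\le\int|Vf(z)|\,|Vf'(y^{-1}z)|\,dz\to0\qquad\text{as }y\to\infty.
\]
Hence $\mathcal E_1+\pi(y)\mathcal E_2$ has dimension $K_1+K_2$ for some $y$. For $\Omega=\{u_1>0\}\cup y\{u_2>0\}$, the operator $T_\Omega$ is the identity on this space, and the claim follows.

Otherwise, we may assume $|\{u_2>0\}|>s_2$. For some $\theta>0$, the compact set $D=\{u_2\ge\theta\}$ has measure greater than $s_2$. By the bathtub principle there is $D'\subset D$ with $|D'|=s_2$ and $\int_{D'}u_2\ge\Sigma_{K_2}(\Omega_2)$. Choose $y$ so far out that
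\[
u_1\le\theta\ \text{on }yD,\qquad|\Omega_1\cap yD|\le|D|-s_2,
\]
and let $Z=\Omega_1\cap yD'$. By the second condition, $y(D\setminus D')\setminus\Omega_1$ contains a set $Z'$ with $|Z'|=|Z|$. The sets $A=\Omega_1\setminus Z$ and $B=yD'\cup Z'$ are disjoint and have total measure $s_1+s_2$. Testing on $\mathcal E_1$ and $\pi(y)\mathcal E_2$ gives
\[
\Sigma_{K_1}(A)\ge\Sigma_{K_1}(\Omega_1)-\theta|Z|,\qquad\Sigma_{K_2}(B)\ge\Sigma_{K_2}(\Omega_2)+\theta|Z|.
\]
We conclude by \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Assume the theorem for all smaller positive values of $K$, and let $\Omega_n$ be a maximizing sequence for $S_K(s)$. Let $f_n$ be a normalized first eigenfunction of $T_{\Omega_n}$. We pass to subsequences freely, so we may assume $\lambda_1(\Omega_n)\to\lambda\ge S_K(s)/K>0$. Since $s\sup|Vf_n|^2\ge\lambda_1(\Omega_n)$, after translations $|\langle f_n,g\rangle|$ is bounded away from zero. Thus we may assume that $f_n\rightharpoonup f\ne0$ and that $\chi_{\Omega_n}\rightharpoonup m$ in $L^2(G)$. Here $0\le m\le1$ and $s_1:=\int m\le s$. By density, the latter convergence also holds against all $L^1$ functions, so $T_{\Omega_n}\to T_m$ weakly.

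For compact $D$, the operator $\chi_DV$ is Hilbert--Schmidt, and hence $T_{\Omega_n\cap D}\to T_{m\chi_D}$ in norm. A diagonal argument gives a splitting of $\Omega_n$ into disjoint sets $A_n$ and $B_n$ with
\[
|A_n|\to s_1,\qquad\|T_{A_n}-T_m\|\to0.
\]
The nonnegative operators $T_{B_n}$ tend to $0$ weakly, hence strongly. Thus $T_{\Omega_n}\to T_m$ strongly, and $T_mf=\lambda f$. Let $a_1\ge a_2\ge\cdots$ be the eigenvalues of $T_m$, and let $b_k=\lim_n\lambda_k(B_n)$. Then $a_1\ge\lambda\ge b_1$, and in particular $s_1>0$.

Given $\eps>0$, choose a finite rank orthogonal projection $P$ with $\|T_m-PT_mP\|\le\eps$. Since $\|T_{B_n}P\|\to0$, the operator $T_{\Omega_n}$ is within $\eps+o(1)$ in norm of the orthogonal sum of $PT_mP$ and $(I-P)T_{B_n}(I-P)$. As $\eps$ is arbitrary,
\[
S_K(s)\le\max_{0\le J\le K}\Big(\sum_{k=1}^Ja_k+\sum_{k=1}^{K-J}b_k\Big).
\]
Because $a_1\ge b_1$, the maximum is attained at some $J\ge1$.

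Apply the bathtub principle to the joint Husimi function of the first $J$ eigenfunctions of $T_m$. This gives a set $\Omega'$ with $|\Omega'|=s_1$ and $\Sigma_J(\Omega')\ge\sum_{k\le J}a_k$. If $J=K$ or $s_1=s$, the second sum vanishes, and any set of measure $s$ containing $\Omega'$ is optimal.

Otherwise, the second sum is at most $S_{K-J}(s-s_1)$, by continuity of $S_{K-J}$. By the inductive hypothesis, this supremum is attained at some set $\Omega''$. Lemma \ref{lem:union}, applied to $\Omega'$ and $\Omega''$, gives a set $\Omega$ with $|\Omega|\le s$ and $\Sigma_K(\Omega)\ge S_K(s)$. Any set of measure $s$ containing $\Omega$ is optimal.
\end{proof}

\end{document}
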